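# Capacity Pre-Log of Noncoherent WSSUS Fading Channels of Arbitrary Spread under Peak Signal Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the high-SNR capacity per unit bandwidth of continuous-time, noncoherent, wide-sense stationary uncorrelated scattering (WSSUS) Rayleigh fading channels at large bandwidth. We use neither an underspread assumption nor an approximate diagonalization. Let $\Delta$ be the area of the set on which the scattering function is positive. We prove that the pre-log of every such channel is at most $1/(1+\min\{\Delta,1\})$. Equality holds whenever $\Delta$ is finite and the delay profile decays more slowly than exponentially. The converse needs only an average-power constraint, and the signals that attain it satisfy a peak constraint in continuous time.

## I. Introduction

A linear time-varying channel can be measured with a known probing signal if its spread $\Delta$, the area it occupies in the delay-Doppler plane, is below one. It cannot be measured if $\Delta$ exceeds one [1]–[3]. This suggests a formula for communication over a WSSUS channel [4] whose law is known to both terminals but whose realization is known to neither. If a fraction $\Delta$ of the signal space is spent on learning the channel, capacity per unit bandwidth should grow as $\chi\log\mathrm{SNR}$, with pre-log

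$$\chi=(1-\Delta)^+. \tag{1}$$

*Underspread channels.* Durisi, Bölcskei, and Shamai [5], and the same authors with Schuster [6], bounded capacity in terms of the scattering function. They replaced the channel by a diagonal approximation and imposed peak constraints on the resulting discrete symbols. The terms dropped by this approximation are retained in [7], where a lower bound is compared with the capacity of the nonfading channel. Formula (1) has been proved for simpler models: discrete-time flat fading under a peak constraint [8], and a block basis-expansion model with continuously distributed inputs [9]. We know of no published upper bound below one on the pre-log of the continuous-time doubly dispersive channel.

*Overspread channels.* Salim and Slock [10] found positive pre-logs for certain critically spread and mildly overspread discrete-time channels. Koch and Lapidoth [11] showed that capacity is bounded in SNR when infinitely many unpredictable taps have slowly decaying powers. The high-SNR behavior of general, possibly overspread, channels is listed as an open problem in [12].

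*Contributions.* We consider the pre-log of capacity per unit bandwidth in the large-bandwidth limit, for arbitrary scattering functions.

- **Converse.** Every WSSUS Rayleigh fading channel satisfies
$$\chi\le\frac1{1+\min\{\Delta,1\}}. \tag{2}$$
- **Exact pre-log.** Equality holds in (2) for every channel of finite spread with a subexponential delay tail. For $1\le\Delta<\infty$, any unbounded delay support suffices.

Thus (2) is the best bound that depends only on the spread, and (1) fails for a dense set of channels at every finite $\Delta>0$. For the remaining channels, including individual compactly supported ones, we show only that the pre-log lies between (1) and (2).

*Proof techniques.* Both directions rest on one inequality, Lemma 2, which bounds the entropy of a random time-varying operator by its spread times its expected log-determinant. Its proof combines the Brascamp–Lieb inequality [13] with two classical devices of function theory: Kolmogorov's weak-type argument and the Ahlfors–Shimizu form of Jensen's formula. The converse applies the inequality to the channel estimation error. The direct part applies it to the difference of two independent samples from the posterior of the channel, as in replica arguments for Bayesian inference. The idea that surplus observations can resolve channel uncertainty comes from the multiantenna results in [14]. The use of delays to separate signal from interference comes from interference alignment [15], [16].

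*Notation.* Boldface letters are vectors and matrices, $\|\cdot\|_F$ is the Frobenius norm, and $h$ is differential entropy. We write $|S|$ for area or cardinality, $\mathrm j=\sqrt{-1}$, and $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$. Logarithms are natural, and Gaussian variables are circularly symmetric. Finally,

$$\Phi(\mathbf A)=\log\det(\mathbf I+\mathbf A^H\mathbf A).$$

## II. Channel and System Model

The channel is specified by a probability measure $\mu$ on the delay-Doppler plane, the *scattering measure*. Let $\Xi$ be a centered Gaussian random measure with $\mathbb E\{\Xi(S)\Xi(S')^*\}=\mu(S\cap S')$. The channel operator is

$$(\mathbb Hx)(t)=\int x(t-\tau)\,e^{\mathrm j2\pi\nu t}\,\Xi(d\tau,d\nu).$$

The *scattering function* $C_{\mathbb H}$ is the density of the absolutely continuous part of $\mu$, and the spread is

$$\Delta=\big|\{(\tau,\nu):C_{\mathbb H}(\tau,\nu)>0\}\big|\in[0,\infty].$$

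Following Bello [2], we use the area of the set itself rather than that of an enclosing rectangle. Discrete paths, with arbitrary Doppler spectra, belong to the singular part of $\mu$ and add nothing to $\Delta$.

The noise is white Gaussian with unit spectral density. Let $W$ be the bandwidth, $P$ the power, and $\rho=P/W$ the SNR. With $e_k(t)=\sqrt W\operatorname{sinc}(Wt-k)$, a signal of nominal duration $T=N/W$ is

$$x(t)=\sqrt\rho\sum_{k=0}^{N-1}x_ke_k(t).$$

The receiver filters to the same band and takes $N$ Nyquist samples:

$$\mathbf y=\sqrt\rho\,\mathbf H\mathbf x+\mathbf z,\qquad \mathbf H_{kk'}=\langle\mathbb He_{k'},e_k\rangle,\qquad \mathbf z\sim\mathcal{CN}(\mathbf 0,\mathbf I). \tag{3}$$

Relation (3) is exact. We use two input constraints:

1. *Average power:* $\mathbb E\|\mathbf x\|^2\le N$.
2. *Peak power:* in addition, $|x(t)|^2\le P$ for all real $t$, almost surely.

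As in [5], capacity is defined through mutual information. The upper and lower pre-logs are

$$\overline\chi=\limsup_{\rho\to\infty}\limsup_{W\to\infty}\limsup_{N\to\infty}\ \sup_{\text{average}}\frac{I(\mathbf x;\mathbf y)}{N\log\rho},$$

$$\underline\chi=\liminf_{\rho\to\infty}\liminf_{W\to\infty}\liminf_{N\to\infty}\ \sup_{\text{peak}}\frac{I(\mathbf x;\mathbf y)}{N\log\rho}.$$

The limit in $W$ is taken at fixed SNR. It removes band-edge effects, just as the limit in $N$ removes the effects of finite duration. When $\underline\chi=\overline\chi$, the pre-log is the same for every allowed peak-to-average power ratio.

## III. Pre-Log Bounds for Arbitrary Scattering Functions

### A. Upper Bound

**Theorem 1.** *For every scattering measure,*

$$\overline\chi\le\frac1{1+\min\{\Delta,1\}}.$$

*Proof:* See Appendix C. ∎

The proof shows that a signal carrying information necessarily also sounds the channel. To leading order, every input distribution satisfies

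$$I(\mathbf H;\mathbf y\mid\mathbf x)\ge\min\{\Delta,1\}\,I(\mathbf x;\mathbf y),$$

while these two mutual informations sum to at most $N\log(1+\rho)$.

### B. Lower Bound

**Theorem 2.** *For every scattering measure, $\underline\chi\ge(1-\Delta)^+$.*

*Proof:* See Appendix D. ∎

This is the familiar bound "coherent rate minus the cost of learning the channel," used for the diagonal model in [5], carried over to (3).

## IV. Exact Pre-Log under a Long Delay Tail

Call $\mu$ *long-tailed* if

$$\lim_{r\to\infty}\frac1r\log\mu\big([r,2r]\times[-r,r]\big)=0. \tag{4}$$

For bounded Doppler shifts, (4) says that the power arriving with delay in $[r,2r]$ decays more slowly than every exponential. Power laws and stretched exponentials qualify.

**Theorem 3.** *Let $\Delta<\infty$.*

*(i) If $\mu$ is long-tailed, then*

$$\underline\chi=\overline\chi=\frac1{1+\min\{\Delta,1\}}.$$

*(ii) If $\Delta\ge1$ and the support of $\mu$ is unbounded in delay, then $\underline\chi=\overline\chi=1/2$.*

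*(iii) Among compactly supported scattering measures of a given spread $\Delta\ge1$, the supremum of $\underline\chi$ is $1/2$.*

*Proof:* See Appendix E. ∎

The value $1/(1+\Delta)$ has a simple explanation. Suppose the transmitter is active during a fraction $\beta$ of the time, in long bursts. The diffuse part of the channel then matters only during the bursts. Per received dimension, there are $\beta$ unknown data symbols and $\beta\Delta$ unknown channel coefficients. Late echoes, whose own spread is negligible, fill the pauses with further observations. Unknowns and observations balance when $\beta(1+\Delta)=1$. The proof shows that the resulting bilinear system determines the data stably, without pilots.

At $\beta=1/2$, a single echo can deliver every burst into a pause. The diffuse part then need not be learned at all, which explains why the pre-log stops decreasing at $\Delta=1$.

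Long-tailed channels are dense in total variation at each spread. Indeed, for any $\mu$ of finite spread, move an arbitrarily small fraction of the power to discrete paths with delays $1,2,3,\dots$ and powers proportional to $1,2^{-2},3^{-2},\dots$. This leaves $\Delta$ unchanged and enforces (4). The result is asymptotic, and the SNR needed to exploit such a tail grows as the tail weakens.

## Appendix A: Preliminaries

Put $\Lambda=N\log\rho$. Throughout, $\epsilon>0$ is small and $\rho$ is large, depending on $\epsilon$. A term is $o(N)$ if, divided by $N$, it vanishes as $N\to\infty$ and then $W\to\infty$, with $\rho$ fixed. A term is $O(N)$ if it is bounded by $cN+o(N)$, where $c$ may depend on $\mu$ and $\epsilon$ but **not on $\rho$**. Both bounds are uniform in the input distribution.

### 1) Determinants and entropy

All arguments of $\Phi$ below have rank at most $N$. We use five elementary facts.

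**(P1)** Deleting rows or columns does not increase $\Phi$. Multiplying $\mathbf A$ on either side by a matrix of norm at most $c$, where $c\ge1$, increases $\Phi(\mathbf A)$ by at most $2\operatorname{rank}(\mathbf A)\log c$.

**(P2)** If $\operatorname{rank}\mathbf A\le n$ and $Y\ge1$, then $\Phi(\mathbf A)\le n\log Y+\|\mathbf A\|_F^2/Y$. This follows from $\log(1+s)\le\log Y+s/Y$.

**(P3)** $\Phi([\mathbf A\ \mathbf B])\le\Phi(\mathbf A)+\Phi(\mathbf B)$, and likewise for stacked rows. With (P1) and (P2), this gives $\Phi(\mathbf A+\mathbf B)\le\Phi(\mathbf A)+\|\mathbf B\|_F^2+O(N)$.

**(P4)** For a uniform phase $\theta$,

$$\mathbb E_\theta\,\Phi\begin{pmatrix}e^{\mathrm j\theta}\mathbf A+\mathbf B_{11}&\mathbf B_{12}\\ \mathbf B_{21}&\mathbf B_{22}\end{pmatrix}\ge\Phi(\mathbf A)+\Phi(\mathbf B_{22})-O(N).$$

To see this, compress onto the singular vectors of $\mathbf A$ and $\mathbf B_{22}$ whose singular values are at least one. The determinant of the compression is a polynomial in $e^{\mathrm j\theta}$, and its leading coefficient is the product of those singular values. Jensen's formula gives the claim.

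**(P5)** If $\mathbf Q\succ0$ is a function of $u$ and $\mathbf y$ has dimension at most $N$, then

$$h(\mathbf y\mid u)\le\mathbb E\{\mathbf y^H\mathbf Q\mathbf y-\log\det\mathbf Q\}+O(N).$$

This is Gibbs' inequality against $\mathcal{CN}(\mathbf 0,\mathbf Q^{-1})$.

### 2) Transfer functions

Let $\mathcal W=[-W/2,W/2]$. For a function $\sigma$ on $\{0,\dots,N-1\}\times\mathcal W$, define

$$\|\sigma\|^2=\sum_k\frac1W\int_{\mathcal W}|\sigma(k,f)|^2df,\qquad J(\sigma)=\sum_k\frac1W\int_{\mathcal W}\log\big(1+|\sigma(k,f)|^2\big)df,$$

and the $N\times N$ matrix

$$\operatorname{Op}(\sigma)_{kk'}=\frac1W\int_{\mathcal W}\sigma(k,f)\,e^{\mathrm j2\pi f(k-k')/W}df.$$

Bessel's inequality gives $\|\operatorname{Op}(\sigma)\|_F\le\|\sigma\|$.

Let $e_{\tau,\nu}(k,f)=e^{\mathrm j2\pi(\nu k/W-\tau f)}$. The matrix of the delay-Doppler shift $(\tau,\nu)$ in (3) is the contraction $\operatorname{Op}(e_{\tau,\nu}1_{\{f+\nu\in\mathcal W\}})$. In particular, $\mathbb E\{\mathbf H^H\mathbf H\}\preceq\mathbf I$.

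For a Borel set $S$, let $\mathbf H_S$ be the part of $\mathbf H$ due to scatterers in $S$, and let $L_S=\int_Se_{\tau,\nu}\,d\Xi$. Then $\mathbb E\|L_S\|^2=\mu(S)N$, and

$$\mathbb E\|\mathbf H_S-\operatorname{Op}(L_S)\|_F^2\le N\int\min\{1,|\nu|/W\}\,d\mu=o(N). \tag{5}$$

The functions $\psi_{l,m}=N^{-1/2}e_{l/W,\,m/T}$, with $l\in\mathbb Z$ and $m$ taken modulo $N$, form an orthonormal basis. The matrix $\operatorname{Op}(\psi_{l,m})$ is supported on the diagonal $k-k'=l$.

A *region* $U$ is a nonempty finite union of bounded open rectangles. Let $\mathcal L_U$ be the span of the $\psi_{l,m}$ with $(l/W,m/T)\in U$, and let $\Pi_U$ be the projection onto it. Its dimension is $n_U=|U|N+o(N)$. Choosing the representative of $m$ nearest to $T\nu$, we have

$$|\langle e_{\tau,\nu},\psi_{l,m}\rangle|^2\le N\min\{1,(W\tau-l)^{-2}\}\min\{1,(T\nu-m)^{-2}\}.$$

Summing over the grid points outside $U$ shows that, for compact $S\subset U$,

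$$\mathbb E\|L_S-\Pi_UL_S\|^2=o(N). \tag{6}$$

### 3) The main inequalities

**Lemma 1.** *Let the region $U$ lie in a square of side $a$, with arbitrary center. There is a constant $c=c(a,\epsilon)$ such that, for all sufficiently large $T$ and $W$, every $\sigma\in\mathcal L_U$ satisfies*

$$\Phi(\operatorname{Op}(\sigma))\ge J(\sigma)-\epsilon N\log\big(1+\|\sigma\|^2/N\big)-cN.$$

The proof is in Appendix B.

**Lemma 2.** *Fix a region $U$. Every random $v\in\mathcal L_U$ with a density and with $\mathbb E\|v\|^2\le\rho\,O(N)$ satisfies*

$$h(v)\le|U|\,\mathbb E\,\Phi(\operatorname{Op}(v))+\epsilon\Lambda+O(N).$$

*Proof:* We use the geometric Brascamp–Lieb inequality [13]. It states that if orthogonal projections $\mathbf P_i$ in a Euclidean space satisfy $\sum_ic_i\mathbf P_i=\mathbf I$ with $c_i>0$, then

$$\int\prod_i\varphi_i(\mathbf P_iv)^{c_i}\,dv\le\prod_i\Big(\int\varphi_i\Big)^{c_i}$$

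for nonnegative functions $\varphi_i$ on the ranges of the $\mathbf P_i$.

Fix $f_0$ and put $f_t=f_0+tW/N$ modulo $W$, for $0\le t<N$. Each evaluation $v\mapsto v(k,f_t)$ has squared norm $n_U/N$ on $\mathcal L_U$. For large $T$, we also have $N^{-1}\sum_{k,t}|v(k,f_t)|^2=\|v\|^2$. The associated $N^2$ projections therefore sum to the identity with weights $n_U/N^2$, and

$$\int_{\mathcal L_U}\prod_{k,t}\big(1+|v(k,f_t)|^2\big)^{-(1+\epsilon)n_U/N^2}dv\le\Big(\frac{\pi N}{\epsilon n_U}\Big)^{n_U}=e^{O(N)}.$$

Apply Gibbs' inequality with the normalized integrand, and average over $f_0$:

$$h(v)\le(1+\epsilon)\frac{n_U}N\,\mathbb EJ(v)+O(N).$$

By concavity, both $\mathbb EJ(v)$ and $N\,\mathbb E\log(1+\|v\|^2/N)$ are at most $\Lambda+O(N)$. Lemma 1 now gives the claim, after rescaling $\epsilon$. ∎

## Appendix B: Proof of Lemma 1

We first show that a polynomial varies moderately, relative to its own value, near most points of the unit circle.

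**Lemma 3.** *For $\beta,\epsilon>0$ there is a constant $A$ with the following property. Let $g\ne0$ be a polynomial of degree at most $D\ge1$, and put $\delta=\beta/D$. Then*

$$\delta\max_{|s'-s|\le\delta}|g'(e^{\mathrm js'})|\le A\,|g(e^{\mathrm js})| \tag{7}$$

*for all $s$ outside at most $2D$ arcs, which together cover at most a fraction $\epsilon$ of the circle.*

*Proof:* Write $g$ as a constant $c_0$ times $D$ factors, each of the form $1-w_i^*z$ or $z-w_i$ with $|w_i|\le1$. Put

$$g_0(z)=c_0\prod_i(1-w_i^*z),\qquad r=e^{-\delta},\qquad m(s)=|g_0(re^{\mathrm js})|.$$

For $|w|\le1$ and $r\le R\le1/r$, we have $|1-Rw|^2/R\le|1-rw|^2/r$. Applying this to each factor gives

$$|g(Re^{\mathrm js})|\le e^\beta m(s),\qquad r\le R\le1/r. \tag{8}$$

Both $\log m(s)$ and $\log|g(e^{\mathrm js})|$ have mean $\log|c_0|$. The nonnegative function $\log(e^\beta m/|g|)$ thus has mean $\beta$. By Markov's inequality, outside a fraction $\epsilon/2$ of the circle,

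$$e^\beta m(s)\le e^{2\beta/\epsilon}|g(e^{\mathrm js})|. \tag{9}$$

Next, the function $F(z)=\sum_i(1-w_i^*z)^{-1}=D-zg_0'(z)/g_0(z)$ has positive real part in the unit disk, and $F(0)=D$. For $\lambda>0$, the positive harmonic function $\operatorname{Re}\{F/(F+\lambda)\}$ is at least $1/2$ wherever $|F|\ge\lambda$. By the mean value property, outside a further fraction $\epsilon/2$,

$$|F(re^{\mathrm js})|\le4D/\epsilon. \tag{10}$$

The Schwarz–Pick lemma gives $|\partial_s\log|F(re^{\mathrm js})||\le2r/(1-r^2)\le1/\delta$. Also, $|\partial_s\log m|\le D+|F|$. Hence (10) implies

$$m(s')\le m(s)\exp\{2\beta(1+4e^2/\epsilon)\}\qquad\text{for }|s'-s|\le2\delta.$$

Combine this with (8), (9), and Cauchy's estimate for $\zeta\mapsto g(e^{\mathrm j\zeta})$ on disks of radius $\delta$. This gives (7).

Finally, each of (9) and (10) fails exactly where a real trigonometric polynomial of degree at most $D$ is positive. Each therefore fails on at most $D$ arcs. ∎

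To prove Lemma 1, we test the operator on growing complex exponentials. The directions of the responses vary slowly with frequency, which makes the normalized responses well conditioned apart from a few dimensions. Assume $\sigma\ne0$ and put $Y=1+\|\sigma\|^2/N$.

**Step 1: Blocks.** Let $n_0=\lceil aW\rceil$ and $D=\lceil aT\rceil$. For suitable integers $l_0,m_0$,

$$\sigma(k,f)=e^{\mathrm j2\pi(m_0k/N-l_0f/W)}\,p(k,e^{\mathrm j2\pi f/W}),\qquad p(k,z)=\sum_{l=0}^{n_0}g_l(e^{\mathrm j2\pi k/N})z^l,$$

where the $g_l$ are polynomials of degree at most $D$. Up to a row phase, which we drop, row $k$ of $\operatorname{Op}(\sigma)$ has the entry $g_l(e^{\mathrm j2\pi k/N})$ in column $k-l_0+l$.

Select blocks of $n=\lceil1/\epsilon\rceil n_0$ consecutive rows, separated by $n_0$ rows. Keep the blocks whose $n+n_0$ columns all lie inside the matrix. For large $T$, at most $2\epsilon N$ rows are omitted. The blocks $\mathbf G_b$ use disjoint columns, so

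$$\Phi(\operatorname{Op}(\sigma))\ge\sum_b\Phi(\mathbf G_b). \tag{11}$$

Zero blocks contribute nothing here or to $J(\sigma)$, and we ignore them.

**Step 2: Test vectors.** For the block starting at row $k_b$, put

$$\mathbf p(z)=\big(p(k_b+i,z)\big)_{0\le i<n},\qquad d(z)=\|\mathbf p(z)\|/\sqrt n,\qquad \mathbf u(z)=\mathbf p(z)/d(z).$$

Let $\xi$ and $\phi$ be independent and uniform on $[0,\kappa]$ and $[0,2\pi n]$, respectively. The constant $\kappa$ is chosen in Step 4. For all blocks, use the points

$$z_t=\exp\{(\xi+\mathrm j\phi+\mathrm j2\pi t)/n\},\qquad 0\le t<n.$$

Almost surely, every $d(z_t)$ is positive. The $(n+n_0)\times n$ matrix $\mathbf Z=n^{-1/2}[z_t^{\,i}]_{i,t}$ has norm at most $\sqrt2e^{2\kappa}$. Moreover,

$$\mathbf G_b\mathbf Z=\operatorname{diag}(z_0^{\,i})\,\mathbf M_b\mathbf D_b,$$

where

$$\mathbf M_b=n^{-1/2}\big[u_i(z_t)e^{\mathrm j2\pi it/n}\big]_{i,t},\qquad \mathbf D_b=\operatorname{diag}(d(z_t)).$$

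Since $|z_0|\ge1$, (P1) gives

$$\Phi(\mathbf G_b)\ge\Phi(\mathbf M_b\mathbf D_b)-(4\kappa+1)n. \tag{12}$$

**Step 3: Conditioning when $\mathbf u$ is locally constant.** Take $A$ from Lemma 3 with $\beta=8\pi a^2\lceil1/\epsilon\rceil$, so that $\delta=\beta/D\ge2\pi n/N$. For each $z_t$, apply that lemma to $g=\sum_lz_t^lg_l$, which is almost surely nonzero. Call row $k$ *bad* for $z_t$ if $2\pi k/N$ is exceptional, and *good* otherwise. For large $W$, at most $\epsilon N+2D\le2\epsilon N$ rows are bad for each $z_t$.

Put $A_1=A+1$. For a matrix with $n$ rows, $n'\le n$ columns, and singular values $s_1,\dots,s_{n'}$, define

$$\Psi=\sum_i(1-A_1^2s_i^2)^+.$$

By Mirsky's inequality, $\Psi$ is $2A_1\sqrt{n'}$-Lipschitz in the Frobenius norm. By interlacing, adding a column increases $\Psi$ by at most one.

Choose an integer $M$ with

$$2A_1\sqrt{2A^2(2+\log M)/M}\le\epsilon. \tag{13}$$

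Split the columns of $\mathbf M_b$ into consecutive groups of $M$, with fewer than $M$ left over. Within each group $\gamma$, replace every $\mathbf u(z_t)$ by its value $\mathbf u$ at the first point of the group. Call the resulting matrix $\mathbf X_b$. Its group $\gamma$ is $\mathbf X_{b\gamma}=\operatorname{diag}(\mathbf u)\mathbf F_\gamma$, where $\mathbf F_\gamma$ holds the corresponding columns of the unitary Fourier matrix. Let $\theta_{b\gamma}$ be the fraction of rows of the block that are bad for that first point.

Suppose $\theta_{b\gamma}\le1/2$. By (7), every good row $i_0$ satisfies $\max_i|u_{i+1}-u_i|\le A|u_{i_0}|/n$. Since $\mathbf u$ has mean square one, this has two consequences.

- Every good row has $|u_{i_0}|\ge1/A_1$.
- Some good row has $|u_{i_0}|\le\sqrt2$, so the cyclic total variation of $\mathbf u$ is at most $2\sqrt2A$. Its Fourier coefficients $\hat u(m)=n^{-1}\sum_iu_ie^{-\mathrm j2\pi im/n}$ therefore satisfy $|\hat u(m)|\le A/|m|$ for $0<|m|\le n/2$.

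The first consequence and Jensen's trace inequality give

$$\Psi(\mathbf X_{b\gamma})\le\frac Mn\sum_i(1-A_1^2|u_i|^2)^+\le M\theta_{b\gamma}.$$

The second shows that $\mathbf Y_{b\gamma}=\mathbf F_\gamma\mathbf F_\gamma^H\mathbf X_{b\gamma}$ satisfies

$$\|\mathbf X_{b\gamma}-\mathbf Y_{b\gamma}\|_F^2\le\sum_m\min\{|m|,M\}\,|\hat u(m)|^2\le2A^2(2+\log M).$$

The matrices $\mathbf Y_{b\gamma}$ of one block have orthogonal ranges, so $\Psi$ is additive over them. By (13), passing to these matrices and back costs at most $2\epsilon n$. Each group with $\theta_{b\gamma}>1/2$ adds at most $M\le2M\theta_{b\gamma}$. Therefore

$$\Psi(\mathbf X_b)\le2M\sum_\gamma\theta_{b\gamma}+2\epsilon n+M.$$

For each $\gamma$ we have $\sum_bn\theta_{b\gamma}\le2\epsilon N$, and $M\le\epsilon n$ for large $W$. Hence

$$\sum_b\Psi(\mathbf X_b)\le7\epsilon N. \tag{14}$$

**Step 4: The vector $\mathbf u$ varies slowly.** In this step only, divide the entries of $\mathbf p$ by their greatest common divisor. This changes $\mathbf u$ only by a phase. Regard $\mathbf p$ as a function of $\zeta=\xi+\mathrm j\phi$ through $z=e^{\zeta/n}$, and put

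$$\omega=\tfrac14\nabla^2\log\|\mathbf p\|^2=\frac{\|\mathbf p\|^2\|\mathbf p'\|^2-|\mathbf p^H\mathbf p'|^2}{\|\mathbf p\|^4}.$$

With a suitable choice of phase, the unit vector $\mathbf p/\|\mathbf p\|$ moves with speed $\sqrt\omega$ as $\phi$ varies.

Let $\Gamma(\xi)$ be the mean of $\log\|\mathbf p\|^2$ over $\phi$. Then $\Gamma''$ is four times the mean of $\omega$, so $\Gamma$ is convex. Its behavior as $\xi\to\pm\infty$ gives $0\le\Gamma'\le2n_0/n\le2$. Integrating over $[0,\kappa]$ yields

$$\mathbb E\,\omega\le\frac1{2\kappa}.$$

Within a group, $\phi$ advances by at most $2\pi M$. After a phase adjustment, each column of $\mathbf M_b$ thus differs from the corresponding column of $\mathbf X_b$ by at most $(2\pi M)^2/(2\kappa)$ in expected squared norm. Column phases do not affect $\Psi$. Choose $\kappa$ so that $4\pi A_1M/\sqrt{2\kappa}\le\epsilon$. Then (14) gives

$$\sum_b\mathbb E\,\Psi(\mathbf M_b)\le8\epsilon N. \tag{15}$$

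**Step 5: Conclusion.** Let $\mathbf P_b$ project onto the right singular vectors of $\mathbf M_b$ whose singular values are below $1/(2A_1)$. Its rank $n_b$ is at most $\frac43\Psi(\mathbf M_b)$, so $\sum_b\mathbb En_b\le11\epsilon N$. By (P1)–(P3),

$$\begin{aligned}\Phi(\mathbf D_b)&\le\Phi((\mathbf I-\mathbf P_b)\mathbf D_b)+\Phi(\mathbf P_b\mathbf D_b)\\&\le\Phi(\mathbf M_b\mathbf D_b)+2n\log(2A_1)+n_b\log Y+\|\mathbf D_b\|_F^2/Y.\end{aligned}$$

Parseval's identity gives $\sum_b\mathbb E\|\mathbf D_b\|_F^2\le e^{2\kappa}\|\sigma\|^2\le e^{2\kappa}NY$.

By concavity, $\mathbb E\Phi(\mathbf D_b)\ge\sum_i\mathbb E\log(1+|p(k_b+i,z_0)|^2)$. The function $\log(1+|p(k,\cdot)|^2)$ is subharmonic, so each term is at least its mean on the unit circle. The omitted rows contribute at most $2\epsilon N\log Y+N$ to $J(\sigma)$. Combining these bounds with (11) and (12), we obtain

$$\Phi(\operatorname{Op}(\sigma))\ge J(\sigma)-13\epsilon N\log Y-cN.$$

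The constants $A$, $M$, $\kappa$, and hence $c$, depend only on $a$ and $\epsilon$. Rescaling $\epsilon$ completes the proof. ∎

## Appendix C: Proof of Theorem 1

For $\Delta=0$, the claim follows from $I(\mathbf x;\mathbf y)\le N\log(1+\rho)$. Otherwise, fix $0<\delta<\min\{\Delta,1\}$. Choose a compact set $S$ of area $\delta$ on which $C_{\mathbb H}\ge c_0$, for some $0<c_0\le1$. Choose a region $U\supset S$ with $|U|\le\delta+\epsilon$.

Let $\mathbf G$ and $L$ be the matrix and transfer function of a channel whose scattering measure is Lebesgue measure on $S$. Then $\mathbf H$ is distributed as $\sqrt{c_0}\,\mathbf G$ plus an independent Gaussian matrix. The pair $(\mathbf G,\Pi_UL)$ is Gaussian and finite-dimensional. We may therefore write it as a linear function $(\mathbf G(\mathbf g),\sigma(\mathbf g))$ of a standard Gaussian vector $\mathbf g$.

Let $\mathbf K$ be the covariance of $\sigma(\mathbf g)$. For large $W$, Plancherel's theorem gives $\int_S|\langle e_{\tau,\nu},\psi\rangle|^2d\tau\,d\nu\le\|\psi\|^2$ for all $\psi$. Hence $\mathbf K\preceq\mathbf I$. By (6), $\operatorname{tr}\mathbf K=\delta N-o(N)$. Concavity then gives

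$$\log\det(\mathbf I+\rho\mathbf K)\ge\operatorname{tr}(\mathbf K)\log(1+\rho)\ge\delta\Lambda-o(N). \tag{16}$$

Fix any input with $\mathbb E\|\mathbf x\|^2\le N$. Let $\mathbf A_{\mathbf x}$ be the matrix of the map $\mathbf g\mapsto\sqrt\rho\,\mathbf G(\mathbf g)\mathbf x$, and put $F=\mathbb E\Phi(\mathbf A_{\mathbf x})$. We have $h(\mathbf y)\le\Lambda+O(N)$ and $h(\mathbf y\mid\mathbf x)\ge F-O(N)$, so

$$I(\mathbf x;\mathbf y)+F\le\Lambda+O(N). \tag{17}$$

It remains to bound $F$ from below.

**Step 1: The estimation error as side information.** Given $\mathbf x$, and independently of channel and noise, draw

$$\mathbf w\sim\mathcal{CN}\big(\mathbf 0,(\mathbf I+\mathbf A_{\mathbf x}^H\mathbf A_{\mathbf x})^{-1}\big).$$

This is the law of the error in estimating $\mathbf g$ with the probing signal $\mathbf x$. Since $\mathbf A_{\mathbf x}$ has rank at most $N$,

$$\rho\,\mathbb E\|\mathbf G(\mathbf w)\mathbf x\|^2=\mathbb E\|\mathbf A_{\mathbf x}\mathbf w\|^2\le N. \tag{18}$$

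Since $\mathbb E\{\mathbf w\mathbf w^H\}\preceq\mathbf I$, second-moment bounds for $\mathbf g$ carry over to $\mathbf w$. In particular, using (5) and (6),

$$\mathbb E\|\mathbf G(\mathbf w)\|_F^2\le N,\quad\mathbb E\|\sigma(\mathbf w)\|^2\le N,\quad\mathbb E\|\mathbf G(\mathbf w)-\operatorname{Op}(\sigma(\mathbf w))\|_F^2=o(N). \tag{19}$$

The formula for the relative entropy of Gaussian laws gives $D(P_{\mathbf w|\mathbf x}\|P_{\mathbf g})\le\Phi(\mathbf A_{\mathbf x})$. Averaging over $\mathbf x$ yields

$$F\ge I(\mathbf x;\mathbf w)+D(P_{\mathbf w}\|P_{\mathbf g}). \tag{20}$$

We measure how close $\mathbf G(\mathbf w)$ is to being singular by

$$b=\Lambda-\mathbb E\,\Phi(\sqrt\rho\,\mathbf G(\mathbf w)).$$

**Step 2: Given $\mathbf w$, the input carries at most about $b$ nats.** Let $\tilde{\mathbf x}=\sqrt\rho\,\mathbf x+\mathbf z'$, with $\mathbf z'$ an independent standard Gaussian vector. Then

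$$I(\mathbf x;\mathbf y\mid\tilde{\mathbf x})\le I(\mathbf x;\mathbf y\mid\tilde{\mathbf x},\mathbf H)\le h(\mathbf z-\mathbf H\mathbf z')-h(\mathbf z)\le N\log2.$$

Apply (P5) to $\tilde{\mathbf x}$ with $\mathbf Q=\rho^{-1}\mathbf I+\mathbf G(\mathbf w)^H\mathbf G(\mathbf w)$. By (18) and (19), $\mathbb E\{\tilde{\mathbf x}^H\mathbf Q\tilde{\mathbf x}\}\le4N$. Thus $h(\tilde{\mathbf x}\mid\mathbf w)\le b+O(N)$, and

$$I(\mathbf x;\mathbf y)\le I(\mathbf x;\mathbf w)+I(\mathbf x;\tilde{\mathbf x}\mid\mathbf w)+N\log2\le I(\mathbf x;\mathbf w)+b+O(N). \tag{21}$$

**Step 3: A large $b$ forces a large relative entropy.** Let $v=\sqrt\rho\,\sigma(\mathbf w)+v_0$, where $v_0$ is an independent standard Gaussian element of $\mathcal L_U$. With $\mathbf g$ in place of $\mathbf w$, this vector would have law $\mathcal{CN}(0,\mathbf I+\rho\mathbf K)$. Data processing therefore gives

$$D(P_{\mathbf w}\|P_{\mathbf g})\ge\log\det(\mathbf I+\rho\mathbf K)-h(v).$$

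By (19) and (P3), $\mathbb E\Phi(\operatorname{Op}(v))\le\Lambda-b+O(N)$. By (P2), it is also at most $\Lambda+O(N)$. Lemma 2 and (16) now yield

$$D(P_{\mathbf w}\|P_{\mathbf g})\ge\delta b-2\epsilon\Lambda-O(N). \tag{22}$$

**Step 4: Conclusion.** Since $\delta\le1$, inequalities (20)–(22) give

$$F\ge\delta\big(I(\mathbf x;\mathbf w)+b\big)-2\epsilon\Lambda-O(N)\ge\delta I(\mathbf x;\mathbf y)-2\epsilon\Lambda-O(N).$$

With (17), this shows $\overline\chi\le(1+2\epsilon)/(1+\delta)$. Let $\epsilon\to0$ and $\delta\to\min\{\Delta,1\}$. ∎

## Appendix D: Proof of Theorem 2

We establish three estimates, which Appendix E uses again.

### 1) A peak-limited input

Let $\mathcal I\subset\{0,\dots,N-1\}$ be a union of $o(N)$ runs of consecutive indices. When both $k$ and $k+1$ lie in $\mathcal I$, draw $u_k$ independently and uniformly from the unit disk. Otherwise set $u_k=0$. Put

$$x_k=(u_k+u_{k-1})/3. \tag{23}$$

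This duobinary input is supported on $\mathcal I$ and has $\mathbb E\{\mathbf x\mathbf x^H\}\preceq\mathbf I$. It meets the peak constraint because, for $0<t<1$,

$$\sum_k|\operatorname{sinc}(t-k)+\operatorname{sinc}(t-k-1)|=\frac{2\sin\pi t}{\pi t(1-t)}\le\frac8\pi<3.$$

Let $\mathbf y_1$ be any subvector of $\mathbf y$. Let $\mathbf H_1$ be the submatrix of $\mathbf H$ with the corresponding rows and with columns in $\mathcal I$. Then

$$h(\mathbf y_1\mid\mathbf H)\ge\mathbb E\,\Phi(\sqrt\rho\,\mathbf H_1)-O(N). \tag{24}$$

To prove (24), replace $\mathbf u$ by a Gaussian vector of the same covariance. By data processing for relative entropy, this raises the entropy by at most $N\log(e/2)$. The map (23) is obtained by deleting $o(N)$ columns from a square bidiagonal contraction $\mathbf B$ with $\det\mathbf B=3^{-|\mathcal I|}$. For every $\mathbf A$,

$$\Phi(\mathbf A\mathbf B)\ge\log\det\big(\mathbf B^H(\mathbf I+\mathbf A^H\mathbf A)\mathbf B\big)\ge\Phi(\mathbf A)-2N\log3.$$

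The deleted columns cost $O(N)$ by (P2) and (P3).

### 2) The cost of revealing part of the channel

Let $R$ be a Borel set with $\Delta_R=|R\cap\{C_{\mathbb H}>0\}|<\infty$. For the input (23),

$$I(\mathbf x;\mathbf y)\ge I(\mathbf x;\mathbf y\mid\mathbf H_R)-(\Delta_R+\epsilon)\Lambda-O(N). \tag{25}$$

By the chain rule, it suffices to bound $I(\mathbf H_R;\mathbf y\mid\mathbf x)$. The restriction of $\mu$ to $R$ is carried by a set of area $\Delta_R$. Choose a compact $K\subset R$ with $|K|\le\Delta_R$ and $\mu(R\setminus K)\le1/\rho$, and a region $U\supset K$ with $|U|\le\Delta_R+\epsilon$.

Put $v=\sqrt\rho\,\Pi_UL_K+v_0$, with $v_0$ an independent standard Gaussian element of $\mathcal L_U$, and put $\mathbf y_R=\sqrt\rho\,\mathbf H_R\mathbf x+\mathbf z$. Then

$$I(\mathbf H_R;\mathbf y\mid\mathbf x)\le I(\Xi;\mathbf y_R\mid\mathbf x)\le I(\Xi;v)+h(\mathbf y_R-\operatorname{Op}(v)\mathbf x)-h(\mathbf z).$$

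The term $I(\Xi;v)$ is at most $n_U\log\rho+N$. By (5) and (6), $\mathbf y_R-\operatorname{Op}(v)\mathbf x$ has expected energy at most $2N+n_U+o(N)$, so its entropy is $O(N)$. This proves (25).

### 3) A single cluster of scatterers

Let $Q$ be a closed unit square with central delay $\tau_Q$ and $\mu(Q)\ge\rho^{-\epsilon}$. Put $\mathbf G_Q=\operatorname{Op}(\Pi_UL_Q)$, where $U$ is the concentric open square of side two. The entries of $\mathbf G_Q$ vanish unless $|(k-k')/W-\tau_Q|<1$, and $\mathbb E\|\mathbf G_Q-\mathbf H_Q\|_F^2=o(N)$.

Each value of $L_Q$ has law $\mathcal{CN}(0,\mu(Q))$, so $\mathbb EJ(\sqrt\rho L_Q)\ge(1-\epsilon)\Lambda-O(N)$. The same bound holds for $\Pi_UL_Q$, by (6) and the scalar case of (P3). Lemma 1 gives

$$\mathbb E\,\Phi(\sqrt\rho\,\mathbf G_Q)\ge(1-2\epsilon)\Lambda-O(N), \tag{26}$$

with a constant independent of the position of $Q$.

### 4) Conclusion

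Let $\Delta<1$, and take any unit square $Q$ of positive mass. The matrix $\mathbf G_Q$ is circularly symmetric and independent of $\mathbf H_{Q^c}$. Hence (P3), (P4), and (26) give $\mathbb E\Phi(\sqrt\rho\,\mathbf H)\ge(1-2\epsilon)\Lambda-O(N)$.

Use the input (23) on all indices. Then (24), and (25) with $R=\mathbb R^2$, yield $\underline\chi\ge1-\Delta-3\epsilon$. ∎

## Appendix E: Proof of Theorem 3

By Theorem 1, only lower bounds are needed. The case $\Delta=0$ follows from Theorem 2, and part (i) for $\Delta\ge1$ follows from part (ii).

### 1) Part (i) for $0<\Delta<1$

Fix integers $p,q$ with $q/2\le p<q$ and $\Delta<(q-p)/p$. The ratio $p/q$ can be taken arbitrarily close to $1/(1+\Delta)$, so it suffices to show $\underline\chi\ge p/q$.

Let $\epsilon<1/(10q)$. Write $X\lesssim X'$ if $X\le X'+c\epsilon\Lambda+O(N)$, with $c$ depending only on $q$.

Choose a compact $S\subset\{C_{\mathbb H}>0\}$ with $|S|\ge\Delta-\epsilon$, and put $R=S^c$. Choose a region $U\supset S$ with

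$$|U|\le(q-p)/p. \tag{27}$$

Take $a\ge1$ and $\eta>0$ such that $S+\{0\}\times[-\eta,\eta]\subset U\subset[-a,a]^2$. None of these choices depends on $\rho$. By (25), it suffices to prove

$$I(\mathbf x;\mathbf y\mid\mathbf H_R)\gtrsim p\Lambda/q. \tag{28}$$

**Step 1: Echoes and the transmission pattern.** Put

$$n_1=\lceil\log\rho\rceil,\qquad r_0=\lceil2(a+n_1/\eta)/\epsilon\rceil,\qquad r_{i+1}=\lceil2/\epsilon\rceil r_i.$$

The numbers $r_0,\dots,r_{q-1}$ are all of order $\log\rho$. By (4), for large $\rho$, each rectangle $[r_i,2r_i]\times[-r_i,r_i]$ contains a unit square $Q_i$ with $\mu(Q_i)\ge\rho^{-\epsilon}$. These squares are disjoint. Let $\tau_i$ be their central delays.

There is a period $T_0\ge r_0/2$ such that

$$\tau_i/T_0\in i/q+[-\epsilon,\epsilon]+\mathbb Z,\qquad 0\le i<q. \tag{29}$$

To find it, start with the interval $(0,2/r_0]$ of candidates for $1/T_0$. Any interval of length $2/r_i$ contains a subinterval of length $2\epsilon/\tau_i\ge2/r_{i+1}$ on which the $i$th condition holds. Apply this successively for $i=0,\dots,q-1$.

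Cut the time axis into slots of length $T_0/q$, and color them cyclically by $\mathbb Z_q$. Index $k$ has the color of the time $k/W$. Call it *inner* if this time is more than $2\epsilon T_0$ from every slot boundary. All but $4q\epsilon N+o(N)$ indices are inner.

For a matrix $\mathbf A$ and sets of colors $\mathcal A,\mathcal B$, let $\mathbf A[\mathcal B]$ consist of the inner columns with colors in $\mathcal B$. Let $\mathbf A[\mathcal A,\mathcal B]$ be its restriction to the rows with colors in $\mathcal A$.

We use the input (23) on the inner indices with colors in $\mathcal O=\{0,\dots,p-1\}$.

**Step 2: Any $p$ output colors suffice for coherent reception.** We claim that, for every set $\mathcal A$ of $p$ colors,

$$\mathbb E\,\Phi(\sqrt\rho\,\mathbf H[\mathcal A,\mathcal O])\gtrsim p\Lambda/q. \tag{30}$$

Write $\mathbf G_i=\mathbf G_{Q_i}$. By (29), an inner column of $\mathbf G_i$ of color $\alpha$ is supported on rows of color $\alpha+i$. Deleting the other columns in (26), by means of (P2) and (P3), gives

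$$\mathbb E\,\Phi(\sqrt\rho\,\mathbf G_i[\mathcal B+i,\mathcal B])\gtrsim|\mathcal B|\Lambda/q \tag{31}$$

for every set of colors $\mathcal B$.

Now match input colors to output colors greedily. Start with $\mathcal A_0=\mathcal A$ and $\mathcal O_0=\mathcal O$, and set

$$\mathcal B_i=\{\alpha\in\mathcal O_i:\alpha+i\in\mathcal A_i\},\qquad\mathcal O_{i+1}=\mathcal O_i\setminus\mathcal B_i,\qquad\mathcal A_{i+1}=\mathcal A_i\setminus(\mathcal B_i+i).$$

An unmatched pair $\alpha\in\mathcal O_q$, $\alpha'\in\mathcal A_q$ would have been matched at step $\alpha'-\alpha$ modulo $q$. Since $|\mathcal O_q|=|\mathcal A_q|$, both sets are empty. Hence $\sum_i|\mathcal B_i|=p$.

Put $\mathbf H^{(i)}=\mathbf G_i+\dots+\mathbf G_{q-1}+\mathbf H_{(Q_0\cup\dots\cup Q_{q-1})^c}$. The matrix $\mathbf G_i$ is circularly symmetric and independent of $\mathbf H^{(i+1)}$. Also, $\mathbf G_i[\mathcal A_i,\mathcal O_i]$ vanishes outside the block $[\mathcal B_i+i,\mathcal B_i]$. Thus (P4) and (31) give

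$$\mathbb E\Phi(\sqrt\rho\,\mathbf H^{(i)}[\mathcal A_i,\mathcal O_i])\gtrsim|\mathcal B_i|\Lambda/q+\mathbb E\Phi(\sqrt\rho\,\mathbf H^{(i+1)}[\mathcal A_{i+1},\mathcal O_{i+1}]).$$

Summing over $i$ proves (30), because $\mathbb E\|\mathbf H-\mathbf H^{(0)}\|_F^2=o(N)$.

**Step 3: The channel state during the bursts.** Let $E$ be the union of the slots with colors in $\mathcal O$. Let $\varphi$ be the probability density proportional to $\operatorname{sinc}^{2n_1}(\eta t/n_1)$. Its Fourier transform is supported in $[-\eta,\eta]$. Its mass outside $|t|\le n_1/\eta$ is at most

$$\frac{2\pi^{-2n_1}}{(2/\pi)^{2n_1}}=2\cdot4^{-n_1}\le\frac1\rho.$$

The window $w=\varphi*1_E$ is therefore a trigonometric polynomial with frequencies in $[-\eta,\eta]$ and values in $[0,1]$. It differs from $1_E$ by at most $1/\rho$ at times more than $n_1/\eta$ from all slot boundaries. With $w$ evaluated at $k/W$, define

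$$v=\sqrt\rho\,\Pi_U(wL_S)+v_0,$$

where $v_0$ is an independent standard Gaussian element of $\mathcal L_U$.

The function $wL_S$ is a finite combination of Doppler shifts of $L_S$, each by at most $\eta$. Hence (6) applies to it as well as to $L_S$, and

$$\mathbb E\big\|\operatorname{Op}(v)-\sqrt\rho\operatorname{diag}(w)\operatorname{Op}(\Pi_UL_S)\big\|_F^2=O(N).$$

Matrices in $\operatorname{Op}(\mathcal L_U)$ vanish where $|k-k'|>aW$. Since $\epsilon T_0\ge a+n_1/\eta$, an inner column of such a matrix is supported in its own slot, more than $n_1/\eta$ from the boundaries. With (5) and (6), this gives

$$\mathbb E\big\|(\operatorname{Op}(v)-\sqrt\rho\,\mathbf H_S)[\mathcal O]\big\|_F^2=O(N),\qquad\mathbb E\big\|\operatorname{Op}(v)[\mathcal O^c]\big\|_F^2=O(N). \tag{32}$$

Put $\mathbf M=(\sqrt\rho\,\mathbf H_R+\operatorname{Op}(v))[\mathcal O]$, and regard $\mathbf x$ as a vector on its support. Then

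$$\mathbf y=\mathbf M\mathbf x+\tilde{\mathbf z},\qquad\mathbb E\|\tilde{\mathbf z}\|^2=O(N). \tag{33}$$

**Step 4: The output determines the state.** In this step and the next, all entropies and mutual informations are conditioned on $\mathbf H_R$.

Draw $v'$ from the conditional law of $v$ given $(\mathbf y,\mathbf H_R)$, conditionally independently of $v$. Define $\mathbf M'$ from $v'$ in the same way as $\mathbf M$ from $v$. Put

$$\mathbf D=\operatorname{Op}(v'-v),\qquad d_\alpha=\mathbb E\Phi(\mathbf D[\{\alpha\}]),\qquad d=\sum_{\alpha\in\mathcal O}d_\alpha.$$

By (32), (P2), and (P3), we have $\mathbb E\Phi(\mathbf D)\lesssim d$. Since $h(v'\mid\mathbf y,v)=h(v\mid\mathbf y)$, Lemma 2 gives

$$I(\mathbf y;v'\mid v)+h(v\mid\mathbf y)=h(v'\mid v)\le h(v'-v)\lesssim|U|\,d. \tag{34}$$

We now bound $I(\mathbf y;v'\mid v)$ from below. By (24) and (30),

$$h(\mathbf y\mid v)\ge h(\mathbf y\mid\mathbf H)\gtrsim p\Lambda/q. \tag{35}$$

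Let $\mathbf K=\mathbf I+\mathbf M\mathbf M^H$ and $\mathbf K'=\mathbf I+\mathbf M'\mathbf M'^H$. By (33), $\mathbf y^H\mathbf K^{-1}\mathbf y\le\|\mathbf x\|^2+\|\tilde{\mathbf z}\|^2$, which has mean $O(N)$. By (P2), $\mathbb E\log\det\mathbf K\lesssim p\Lambda/q$. Both bounds on expectations also hold for $\mathbf K'$, because $(v',\mathbf y,\mathbf H_R)$ and $(v,\mathbf y,\mathbf H_R)$ have the same law. Apply (P5) with

$$\mathbf Q=\mathbf K^{-1}+\mathbf K'^{-1}=\mathbf K^{-1}(\mathbf K+\mathbf K')\mathbf K'^{-1}$$

to obtain

$$h(\mathbf y\mid v,v')\lesssim2p\Lambda/q-\mathbb E\,\Phi([\mathbf M\ \mathbf M']). \tag{36}$$

Take any $\mathcal B\subset\mathcal O$ with $|\mathcal B|=q-p$, and let $\mathcal A=\mathbb Z_q\setminus\mathcal B$, so that $|\mathcal A|=p$. Since $\mathbf M'-\mathbf M=\mathbf D[\mathcal O]$, (P1) gives

$$\Phi([\mathbf M\ \mathbf M'])\ge\Phi([\mathbf M\ \ \mathbf D[\mathcal B]])-O(N).$$

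The matrix $\mathbf D[\{\alpha\}]$ is supported on rows of color $\alpha$. Thus $\mathbf D[\mathcal B]$ is block diagonal by color and vanishes on the rows with colors in $\mathcal A$. Multiplying it by a phase does not change the right-hand side, so (P4) applies. Together with (30) and (32), it gives

$$\mathbb E\,\Phi([\mathbf M\ \mathbf M'])\gtrsim p\Lambda/q+\sum_{\alpha\in\mathcal B}d_\alpha.$$

Average over all such $\mathcal B$, and use (35) and (36):

$$I(\mathbf y;v'\mid v)\gtrsim\frac{q-p}p\,d. \tag{37}$$

Combining (27), (34), and (37), we conclude that $h(v\mid\mathbf y)\lesssim0$.

**Step 5: The rate.** Since $\mathbf x$ is independent of $(v,\mathbf H_R)$,

$$I(\mathbf x;\mathbf y)=I(\mathbf x;\mathbf y\mid v)-I(\mathbf x;v\mid\mathbf y).$$

By (33) and (35), $I(\mathbf x;\mathbf y\mid v)\ge h(\mathbf y\mid v)-h(\tilde{\mathbf z})\gtrsim p\Lambda/q$. By Step 4, $I(\mathbf x;v\mid\mathbf y)\le h(v\mid\mathbf y)-h(v_0)\lesssim0$. This proves (28). Letting $\rho\to\infty$ and then $\epsilon\to0$ gives $\underline\chi\ge p/q$.

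### 2) Parts (ii) and (iii)

Choose $S$ and $R$ as before, and let $U\subset[-a,a]^2$ be any region containing $S$, with $a\ge1$. Since the delay support is unbounded, there is a unit square $Q$ of positive mass with $|\tau_Q|\ge a/\epsilon$.

Use the pattern of Step 1 with $q=2$, $\mathcal O=\{0\}$, and $T_0=2|\tau_Q|$. Let $\mathbf y_1$ collect the outputs of color $1$. The matrix $\mathbf G_Q[\{0\}]$ is supported on those rows. Hence (24), (26), and (P2)–(P4) give

$$h(\mathbf y_1\mid\mathbf H_R)\ge h(\mathbf y_1\mid\mathbf H)\gtrsim\Lambda/2.$$

The matrix $\operatorname{Op}(\Pi_UL_S)[\{0\}]$ vanishes on the same rows. By (5) and (6), $\mathbb E\|\mathbf H_S[\{1\},\{0\}]\|_F^2=o(N)$, so $h(\mathbf y_1\mid\mathbf x,\mathbf H_R)=O(N)$. Now (25) yields $\underline\chi\ge1/2-c\epsilon$ with an absolute constant $c$. This proves (ii).

For a given $\epsilon$, the argument uses only one distant square. It therefore applies to a uniform density on a square of area $\Delta$ together with a single path of sufficiently large delay. This scattering measure is compactly supported and has spread $\Delta$, which proves (iii). ∎
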